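\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\FVol}{\operatorname{FVol}}
\newcommand{\CVol}{\operatorname{CVol}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}:\ }

\begin{document}

\title{\bf Filling functions of symmetric spaces\\
and buildings by rounding coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a product of a symmetric space of noncompact type, a Euclidean
space and Euclidean buildings. Leuzinger showed that the filling functions of
$X$, and the Dehn functions of groups acting geometrically on $X$, are
Euclidean below the rank and linear from the rank on. We give an elementary
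proof which treats cycles and spheres at once and quotes no filling theorem.
Rounding the coordinates of a maximal flat to a random grid reduces the
Euclidean range to the computation that settles the linear range.
\end{abstract}

\section{Introduction and main results}

How much volume is needed to fill a $k$-cycle, or a $k$-sphere, of given
volume? The answer provides quasi-isometry invariants of groups \cite{Gr2},
\cite{AWP}. For products of symmetric spaces and Euclidean buildings it was
found in every dimension by Leuzinger \cite{Le}. The purpose of this note is
to derive his two main theorems directly from the basic structure of these
spaces and the calculus of Lipschitz maps.

Throughout, $X=S\times E\times B$, where $S=G/K$ is a symmetric space of
noncompact type, $E$ is a Euclidean space and $B$ is a product of Euclidean
buildings. As in \cite{Le}, $B$ is a locally finite polysimplicial complex,
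and factors are allowed to be trivial. The space $X$ is CAT(0) and its rank is
$r=\operatorname{rank}S+\dim E+\dim B$.

\subsection{Filling functions}

The volume of a Lipschitz map is the integral of its Jacobian, and an integral
Lipschitz $k$-chain $\Sigma=\sum n_i\sigma_i$ has volume
$\vol_k\Sigma=\sum|n_i|\vol_k\sigma_i$. For a cycle $\Sigma$ let
$\FVol_{k+1}(\Sigma)$ be the infimal volume of a Lipschitz chain with boundary
$\Sigma$, and put
\[
\FV^{k+1}_X(l):=\sup\{\FVol_{k+1}(\Sigma)\mid \vol_k\Sigma\le l\}.
\]
For functions of $l\ge0$, the notation $F_1\prec F_2$ means that
$F_1(l)\le CF_2(Cl+C)+Cl+C$ for some constant $C$, and $F_1\sim F_2$ means
that this holds in both directions.

\begin{theorem}[Filling functions, \cite{Le}]
For $X$ as above,

\textup{(i)}\ \ $\FV_X^{k+1}(l)\sim l^{\frac{k+1}{k}}$ for $1\le k\le r-1$;

\textup{(ii)}\ $\FV_X^{k+1}(l)\sim l$ for $r\le k\le\dim X-1$.
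\end{theorem}

For symmetric spaces this was asserted by Gromov \cite[5.D]{Gr2}. In \cite{Le}
the two upper bounds have unrelated sources. The one in (i) is quoted from
Wenger's isoperimetric inequality for CAT(0) spaces \cite{We1}, which extends
\cite{Gr1}. The shortest proof of that inequality known to us \cite{We3} is an
induction on $k$ that uses slicing, a lower density estimate, Vitali coverings
and an iterated decomposition of the cycle. The upper bound in (ii) is
obtained in \cite{Le} by projecting to a horosphere and estimating Jacobi
fields. Isleifsson \cite{Is} shortened this estimate and extended it to
integral currents in homogeneous Hadamard manifolds. For symmetric spaces he
also sketched a proof by geodesic cones, related to \cite{We2}.

More general results are now available for integral currents. The Euclidean
inequality holds in CAT(0) spaces with the sharp constant \cite{OA},
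\cite{Ly}. The linear inequality holds from the asymptotic rank on, provided
the asymptotic Nagata dimension is finite \cite{Pe}. Both pass to Lipschitz
chains by \cite{St}.

We use none of these results. The space $X$ retracts to a maximal flat $\R^r$,
and its points can be translated by all vectors in a Weyl chamber of that
flat. Single out a direction inside the chamber, and call a $k$-dimensional
map \emph{thin} if its remaining $r-1$ flat coordinates have rank less than
$k$. The proof consists of two statements.
\begin{itemize}
\item A thin map of volume $V$ can be contracted with volume $O(V)$
(Proposition \ref{thin}). If $k\ge r$, every map is thin.
\item If $k<r$, a map of volume $V$ becomes thin when its flat coordinates are
rounded up to a suitable grid of mesh about $V^{1/k}$. This sweeps out volume
$O(V^{1+1/k})$ (Proposition \ref{round}).
\end{itemize}

The first statement is a streamlined form of known arguments. The horosphere
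comes from \cite{Le}, the estimate by a single contracted vector appears in
\cite{Is}, and a negligible remainder is coned off as in \cite{We3}. The main
simplification is the second statement, together with the observation that the
first one applies below the rank. Deforming into a grid of mesh $V^{1/k}$ and
averaging over its translates are ideas of Federer and Fleming \cite{FF}; see
also \cite{Wh}. Here their successive radial projections are replaced by one
formula, which acts on each coordinate separately and makes sense in $X$. We
have not found this construction in the literature.

\subsection{Dehn functions}

The Dehn function $\delta^k_X$ is defined like $\FV_X^{k+1}$, with Lipschitz
maps $\mathbb S^k\to X$ in place of cycles and their Lipschitz extensions to
the ball $\mathbb D^{k+1}$ in place of chains. Suppose that a group $\Gamma$
acts geometrically on $X$, that is, properly discontinuously and cocompactly
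by isometries. As in \cite{Le}, we let $\delta^k_\Gamma$ denote the
$\sim$-class of $\delta^k_X$. (For the agreement with the combinatorial
definitions see \cite{AWP} and \cite[Section 1.2]{Le}.)

\begin{theorem}[Dehn functions, \cite{Le}]
If $\Gamma$ acts geometrically on $X$, then

\textup{(i)}\ \ $\delta_\Gamma^{k}(l)\sim l^{\frac{k+1}{k}}$ for
$1\le k\le r-1$;

\textup{(ii)}\ $\delta_\Gamma^{k}(l)\sim l$ for $r\le k\le\dim X-1$.
\end{theorem}

In \cite{Le} this is deduced from Theorem 1 by a comparison theorem that turns
chains into balls; see \cite{Gr1}, and \cite{VW} for a recent version in
metric spaces. Our fillings are homotopies, so this step is not needed.

\section{The proof of Theorem 1}

\subsection{Contractions and translations}

\subsubsection{Contractions}

Below, $P$ is a sphere, a finite disjoint union of simplices of equal
dimension, or the product of one of these with an interval. A Lipschitz map
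$f:P\to X$ pulls the metric back to a positive semidefinite quadratic form
$g_f$ on almost every tangent space of $P$. This is Rademacher's theorem,
applied chamber by chamber in the factor $B$. The Jacobian is
$Jf=\sqrt{\det g_f}$, and $\vol f=\int_PJf$. Statements about derivatives are
understood to hold almost everywhere.

The determinant is monotone on positive semidefinite forms. In particular,
composition with a $1$-Lipschitz map does not increase Jacobians. Let
$\dim P=k\ge 1$, and let $h:P\times[0,1]\to X$ be a Lipschitz homotopy whose
paths $t\mapsto h_t(p)$ have speed at most $R$. Then $Jh\le R\,Jh_t$ (base
times height), so
\begin{equation}\label{track}
\vol_{k+1}h\le R\,\sup_t\vol_kh_t .
\end{equation}

We call $h$ a \emph{deformation} of $f$ if $h_0=f$ and $h_t(p)$ depends only
on $t$ and $f(p)$. It is a \emph{contraction} if moreover $h_1$ is constant.
Let $\CVol(f)$ be the infimal volume of a contraction of $f$. By
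concatenation, every deformation $h$ of $f$ satisfies
\begin{equation}\label{concat}
\CVol(f)\le\vol_{k+1}h+\CVol(h_1).
\end{equation}
The geodesic contraction of a CAT(0) space to a point is $1$-Lipschitz at each
time \cite[II.2.2]{BH}. Hence (\ref{track}) gives
\begin{equation}\label{cone}
\CVol(f)\le\operatorname{diam}f(P)\cdot\vol_kf .
\end{equation}

A cycle $\Sigma=\sum n_i\sigma_i$ defines a map $f$ of the same volume on a
disjoint union of simplices, with $|n_i|$ copies for $\sigma_i$. We have
\begin{equation}\label{fill}
\FVol_{k+1}(\Sigma)\le\CVol(f).
\end{equation}
Indeed, the standard subdivision of the prisms $\Delta^k\times[0,1]$ turns a
contraction into a chain. Faces that cancel in $\partial\Sigma$ have identical
tracks, so the boundary of this chain is, up to sign, $\Sigma$ minus a
$k$-cycle supported in a point. The latter bounds a chain of volume zero in
that point.

\subsubsection{Translations by a Weyl chamber}

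The next lemma collects the structure theory that we need.

\begin{lemma}\label{structure}
There are a flat $\R^r\subset X$, a $1$-Lipschitz retraction $\rho:X\to\R^r$,
a closed convex cone $\mathcal C\subset\R^r$ with a unit vector $v_0$ in its
interior, a number $\lambda>0$ and a map $X\times\mathcal C\to X$, written
$(x,v)\mapsto x+v$, with the following properties.

\textup{(a)} We have $x+0=x$, $\rho(x+v)=\rho(x)+v$ and
\[
d(x+v,x'+v')\le d(x,x')+|v-v'|.
\]

\textup{(b)} For a Lipschitz map $f:P\to X$ define $\theta_f\ge0$ by
$g_f=|d(\rho f)|^2+\theta_f$. Then for all Lipschitz maps $u:P\to\mathcal C$
and $\tau:P\to[0,\infty)$,
\[
\theta_{f+u}\le\theta_f\qquad\text{and}\qquad
\theta_{f+\tau v_0}\le e^{-2\lambda\tau}\theta_f .
\]
\end{lemma}

\begin{proof}
We treat the factors separately. In $E$ the flat and the cone are all of $E$,
addition is the usual one, and $\theta_f=0$.

The Iwasawa decomposition \cite[Ch.~VI]{He} identifies $S$ with the group
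$N\exp\mathfrak a$, carrying a left-invariant metric for which $\mathfrak a$
and the positive root spaces $\mathfrak g_\alpha$ are mutually orthogonal.
Since $\operatorname{Ad}\exp(-H)$ multiplies $\mathfrak g_\alpha$ by
$e^{-\alpha(H)}$, the metric in the coordinates $(n,H)\mapsto n\exp H$ is
\[
|dH|^2+\sum_{\alpha>0}e^{-2\alpha(H)}\gamma_\alpha ,
\]
with positive semidefinite forms $\gamma_\alpha$ on $N$. Take the flat
$\{1\}\times\mathfrak a$, the closed positive Weyl chamber as the cone,
$\rho(n,H):=H$ and $(n,H)+v:=(n,H+v)$. The form $\theta_f$ is the pull-back of
the sum over the roots, and adding $v$ multiplies its $\alpha$-th term by
$e^{-2\alpha(v)}\le1$. This gives (a) and (b), for any interior vector $v_0$
and $\lambda=\min_{\alpha>0}\alpha(v_0)$.

In a building take an apartment $\mathcal A$ as the flat, and a closed sector
$Q\subset\mathcal A$ with tip $0$ as the cone. Recall from
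\cite[Section 11.7]{AB} that every chamber lies in an apartment $\mathcal A'$
containing a subsector of $Q$, and that there is a $1$-Lipschitz retraction
$\rho$ onto $\mathcal A$ which maps each such $\mathcal A'$ isometrically onto
$\mathcal A$. For $x\in\mathcal A'$ and $v\in Q$, let $x+v$ be the point of
$\mathcal A'$ with image $\rho(x)+v$. The ray $t\mapsto x+tv$ is parallel in
$\mathcal A'$ to a ray in the subsector, so it stays at bounded distance from
$t\mapsto tv$. For any two such rays, $d(x+tv,x'+tv)$ is therefore a bounded
convex function of $t\ge0$, hence nonincreasing. This shows that $x+v$ is
independent of $\mathcal A'$ and that (a) holds. As $\rho$ is isometric on
every closed chamber, $\theta_f=0$.

For $X$, take the product of these data and any unit vector $v_0$ in the
interior of the product cone. Only $S$ contributes to $\theta_f$. If $S$ is
trivial, put $\lambda=1$.
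\end{proof}

Put $m:=r-1$ and choose orthonormal coordinates $\R^r=\R^m\times\R$ in which
$v_0=(0,1)$. Since $v_0$ is interior to $\mathcal C$, we can fix $M>0$ with
\begin{equation}\label{box}
[0,1]^m\times\{M\}\subset\mathcal C .
\end{equation}
From now on $\dim P=k\ge1$, and $f:P\to X$ is a Lipschitz map of volume $V$.
We write $\rho f=(y,b)=(y_1,\dots,y_m,b)$, so that
\[
g_f=|dy|^2+db^2+\theta_f .
\]
We call $f$ \emph{thin} if $dy$ has rank less than $k$ almost everywhere.

\begin{proposition}\label{thin}
If $f$ is thin, then $\CVol(f)\le V/\lambda$.
\end{proposition}

\begin{proof}
For $\tau\ge0$ put $q_\tau:=|dy|^2+e^{-2\lambda\tau}\theta_f$. We claim that
\begin{equation}\label{decay}
\sqrt{\det q_\tau}\le e^{-\lambda\tau}\sqrt{\det q_0}\le e^{-\lambda\tau}Jf .
\end{equation}
Since $q_\tau\le q_0\le g_f$, only the first inequality needs proof, and only
where $q_0$ is definite. There choose a $q_0$-orthonormal basis whose first
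vector lies in $\ker dy$. With respect to $q_\tau$ this vector has length
$e^{-\lambda\tau}$ and the others have length at most $1$. Hadamard's
inequality gives the claim.

For $T\ge\max b$ we slide $f$ up to the level $b=T$:
\[
h_t(p):=f(p)+\tau(p,t)\,v_0,\qquad\tau(p,t):=t\,(T-b(p)).
\]
Lemma \ref{structure}, applied on $P\times[0,1]$, gives
$g_h\le q_\tau+(db+d\tau)^2$. As $q_\tau$ does not involve $dt$, the right
side has determinant $(\partial_t\tau)^2\det q_\tau$. By (\ref{decay}),
\[
\vol_{k+1}h\le\int_P\Big(\int_0^1e^{-\lambda\tau}\,\partial_t\tau\,dt\Big)Jf
\le V/\lambda .
\]
At $t=1$ the function $b+\tau$ is constant. Thus $g_{h_1}\le q_{T-b}$, and
$\vol_kh_1\to0$ as $T\to\infty$ by (\ref{decay}). On the other hand
$\operatorname{diam}h_1(P)\le2\operatorname{diam}f(P)$ by Lemma
\ref{structure}(a). So $\CVol(h_1)\to0$ by (\ref{cone}), and (\ref{concat})
finishes the proof.
\end{proof}

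\subsection{Theorem 1(i): the Euclidean range}

Here $1\le k\le m=r-1$.

\subsubsection{Upper bounds}

\begin{proposition}\label{round}
There is a deformation $h$ of $f$ such that $h_1$ is thin and
\[
\vol_kh_1\le2^rV,\qquad\vol_{k+1}h\le C\,V^{\frac{k+1}{k}},
\]
where $C$ depends only on $X$.
\end{proposition}

\begin{proof}
If $V=0$, then $f$ is thin already. Otherwise put $L:=(2^{r+1}V)^{1/k}$.

\step{Step 1 (The rounding)}
For each $k$-element set $I\subset\{1,\dots,m\}$, the image $Y_I\subset\R^k$
of the map $(y_i)_{i\in I}$ is compact. By the area formula its measure is at
most $V$. We can therefore fix $\epsilon\in(0,L)$ such that each thickened set
$Y_I+[-\epsilon,0]^k$ has measure at most $2V$.

Let $s:\R\to\R$ be the $L$-periodic function equal to $L/\epsilon$ on
$[0,\epsilon]$ and to $0$ on $(\epsilon,L)$. Its mean is $1$, so
$\phi(z):=\int_0^z(s-1)$ is periodic; it is Lipschitz and takes values in
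$[0,L]$. The function $z+\phi(z)$ is a staircase with derivative $s$. For
$a\in(\R/L\mathbb Z)^m$ define
\[
h_t:=f+tu,\qquad u:=\big(\phi(y_1-a_1),\dots,\phi(y_m-a_m),\,ML\big).
\]
By (\ref{box}), $u$ takes values in $\mathcal C$, so $h$ is a deformation of
$f$. Its paths have speed at most $L\sqrt{m+M^2}$.

\step{Step 2 (The Jacobian)}
Put $s_i:=s(y_i-a_i)$. For $i\le m$, the $i$-th coordinate of $\rho h_t$ has
differential $(1-t+ts_i)\,dy_i$. (Where $y_i-a_i$ is a corner of $\phi$, both
differentials vanish almost everywhere.) Taking $t=1$, we see that $h_1$ is
thin provided that
\begin{equation}\label{sparse}
\text{at each point of $P$, fewer than $k$ of the $s_i$ are nonzero.}
\end{equation}
Moreover, Lemma \ref{structure}(b) gives
\[
g_{h_t}\le\sum_{i=1}^m(1+s_i)^2\,dy_i^2+db^2+\theta_f .
\]
For a positive semidefinite form $q$ and a linear form $\xi$, the function
$c\mapsto\det(q+c\,\xi^2)$ is affine and is nonnegative at $0$. Hence
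$\det(q+c\,\xi^2)\le c\det(q+\xi^2)$ for $c\ge1$. Applying this to
$dy_1,\dots,dy_m$ in turn yields, for all $t$,
\[
\vol_kh_t\le W(a):=\int_P\ \prod_{i=1}^m(1+s_i)\,Jf .
\]

\step{Step 3 (The choice of the grid)}
Choose $a$ uniformly at random. At a given point of $P$ the $s_i$ are
independent and have mean $1$. So $W$ has mean $2^mV$, whatever the value of
$\epsilon$, and $W\le2^rV$ with probability at least $\frac12$.

If (\ref{sparse}) fails, then for some $I$ the point $(a_i)_{i\in I}$ lies in
the image of $Y_I+[-\epsilon,0]^k$ in the torus $(\R/L\mathbb Z)^k$. This has
probability at most
\[
\binom mk\frac{2V}{L^k}=\binom mk2^{-m-1}<\frac12 .
\]
So some $a$ satisfies both (\ref{sparse}) and $W(a)\le2^rV$. For this $a$ the
map $h_1$ is thin and has volume at most $2^rV$, and (\ref{track}) gives
$\vol_{k+1}h\le L\sqrt{m+M^2}\cdot2^rV$.
\end{proof}

The two propositions and (\ref{concat}) give
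\begin{equation}\label{euclid}
\CVol(f)\le C\,V^{\frac{k+1}{k}}+2^rV/\lambda .
\end{equation}
By (\ref{fill}), $\FV_X^{k+1}(l)\prec l^{\frac{k+1}{k}}$.

\subsubsection{Lower bounds}\label{lower1}

Let $\pi:X\to\R^{k+1}$ be $\Lambda$-Lipschitz. Let $f:\mathbb S^k\to X$ be
Lipschitz, and regard it also as a cycle by triangulating $\mathbb S^k$. If
$\Omega$ is a Lipschitz chain or a Lipschitz ball filling $f$, then Stokes'
theorem gives
\begin{equation}\label{stokes}
\Lambda^{k+1}\vol_{k+1}\Omega
\ge\Big|\int_{\pi\Omega}dx_0\wedge\dots\wedge dx_k\Big|
=\Big|\int_{\pi f}x_0\,dx_1\wedge\dots\wedge dx_k\Big| .
\end{equation}
Since $k+1\le r$, we may take for $f$ a round sphere of radius $R$ in
$\R^{k+1}\subset\R^r\subset X$, and for $\pi$ the first $k+1$ coordinates of
$\rho$. Then $\vol_kf$ is proportional to $R^k$, and the right side of
(\ref{stokes}) is the volume of a ball of radius $R$ in $\R^{k+1}$. Hence
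$\FV_X^{k+1}(l)\succ l^{\frac{k+1}{k}}$.

\subsection{Theorem 1(ii): the linear range}

Here $r\le k\le\dim X-1$.

\subsubsection{Upper bounds}

Since $y$ has only $r-1<k$ components, every map $f$ is thin. Proposition
\ref{thin} and (\ref{fill}) give $\FV_X^{k+1}(l)\le l/\lambda$.

\subsubsection{Lower bounds}\label{lower2}

The relation $l\prec\FV_X^{k+1}(l)$ holds by the definition of $\prec$, so
Theorem 1 is proved. We check that in fact $\FV_X^{k+1}(l)\ge cl$ for some
$c>0$ and all large $l$.

As $k+1\le\dim X$, there is a bi-Lipschitz embedding
$\iota:\mathbb D^{k+1}\to X$. Extend $\iota^{-1}$, one coordinate at a time,
to a Lipschitz map $\pi:X\to\R^{k+1}$. For an integer $j\ge1$, let
$w_j:\mathbb S^k\to\mathbb S^k$ multiply the polar angle in the first two
coordinates by $j$. For $f=\iota w_j$, both $\vol_kf$ and the right side of
(\ref{stokes}) equal $j$ times a positive constant. This gives the claim.
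\hfill$\Box$

\section{The proof of Theorem 2}

Let $f:\mathbb S^k\to X$ be Lipschitz and let $h$ be a contraction of $f$. Use
$h$ on the shell $\frac12\le|z|\le1$ of $\mathbb D^{k+1}$, with $t=2-2|z|$,
and the constant $h_1$ on the inner ball. This is a Lipschitz extension of $f$
of volume $\vol_{k+1}h$. Therefore (\ref{euclid}) gives
$\delta_X^k(l)\prec l^{\frac{k+1}{k}}$ for $k\le r-1$, and Proposition
\ref{thin} gives $\delta^k_X(l)\le l/\lambda$ for $k\ge r$.

The examples in Sections \ref{lower1} and \ref{lower2} are spheres, and
(\ref{stokes}) applies to balls. So the lower bounds found there hold for
$\delta_X^k$ as well. Since $\delta_\Gamma^k$ is the class of $\delta_X^k$,
Theorem 2 follows.
\hfill$\Box$

\begin{thebibliography}{AWP}

\bibitem[AB]{AB} P. Abramenko, K. S. Brown, \emph{Buildings: Theory and
Applications}, Graduate Texts in Math. 248, Springer, 2008.

\bibitem[AWP]{AWP} J. M. Alonso, X. Wang, S. J. Pride, Higher-dimensional
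isoperimetric (or Dehn) functions of groups, \emph{J. Group Theory} 2 (1999),
81--112.

\bibitem[BH]{BH} M. R. Bridson, A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[FF]{FF} H. Federer, W. H. Fleming, Normal and integral currents,
\emph{Ann. of Math.} 72 (1960), 458--520.

\bibitem[Gr1]{Gr1} M. Gromov, Filling Riemannian manifolds,
\emph{J. Differential Geom.} 18 (1983), 1--147.

\bibitem[Gr2]{Gr2} M. Gromov, \emph{Asymptotic Invariants of Infinite Groups},
London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, 1978.

\bibitem[Is]{Is} H. Isleifsson, Linear isoperimetric inequality for
homogeneous Hadamard manifolds, arXiv:2203.09166.

\bibitem[Le]{Le} E. Leuzinger, Optimal higher-dimensional Dehn functions for
some CAT(0) lattices, \emph{Groups Geom. Dyn.} 8 (2014), 441--466;
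arXiv:1205.4923.

\bibitem[Ly]{Ly} A. Lytchak, Euclidean filling inequalities in CAT(0) spaces,
arXiv:2611.13159.

\bibitem[OA]{OA} OpenAI, Sharp integral fillings in CAT(0) spaces, preprint,
2026, \texttt{github.com/openai/math}.

\bibitem[Pe]{Pe} J. W. Peteranderl, Linear isoperimetric filling inequalities
in Hadamard spaces at and above the asymptotic rank, arXiv:2608.26059.

\bibitem[St]{St} S. Stadler, Lipschitz chain approximation of integral
currents in CAT(0) spaces, arXiv:2611.37671.

\bibitem[VW]{VW} N. Vikman, S. Wenger, Filling Lipschitz spheres in metric
spaces, arXiv:2611.05513.

\bibitem[We1]{We1} S. Wenger, Isoperimetric inequalities of Euclidean type in
metric spaces, \emph{Geom. Funct. Anal.} 15 (2005), 534--554.

\bibitem[We2]{We2} S. Wenger, Filling invariants at infinity and the Euclidean
rank of Hadamard spaces, \emph{Int. Math. Res. Not.} (2006);
arXiv:math/0512561.

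\bibitem[We3]{We3} S. Wenger, A short proof of Gromov's filling inequality,
\emph{Proc. Amer. Math. Soc.} 136 (2008), 2937--2941.

\bibitem[Wh]{Wh} B. White, The deformation theorem for flat chains,
\emph{Acta Math.} 183 (1999), 255--271.

\end{thebibliography}

\end{document}
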